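\documentclass[12pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Af}{\mathbb{A}_f}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\ooo}{\mathfrak{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\ppb}{\bar{\mathfrak{p}}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Gal}{\mathrm{Gal}}
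\newcommand{\Per}{\mathrm{Per}}
\newcommand{\Cont}{\mathrm{Cont}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Periods and $\mu$-invariants of Bianchi forms]{Periods and $\mu$-invariants of $p$-adic $L$-functions over imaginary quadratic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a cusp form of weight two over an imaginary quadratic field $k$, ordinary at a prime $\pp$. We show that the values of its $p$-adic $L$-function, viewed as a measure on the ray class group of conductor $\pp^\infty$, generate exactly the module of periods of $f$ on $\Gamma_1(\nn)$. No hypothesis is made on the residual representation. When the ray class tower is a $\ZZ_p^d$-extension, the $\mu$-invariant therefore vanishes for forms of every level. This applies to the primes above $5$ in $\QQ(i)$ and above $7$ in $\QQ(\sqrt{-3})$, where we also treat every branch of the two-variable $p$-adic $L$-function. The forms covered include those attached to elliptic curves and to Hecke characters of biquadratic CM fields.
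\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the power of $p$ which divides a $p$-adic $L$-function. For a CM field, B\"uy\"ukboduk \cite{Buy} expresses the characteristic ideal of the $\Sigma$-ramified Iwasawa module in terms of the conjectural Rubin--Stark elements, and predicts that the resulting ideal is generated by Katz's $p$-adic $L$-function. Such an identity says nothing about whether the two sides are divisible by $p$ along a given $\ZZ_p$-extension. That question was answered for abelian fields by Ferrero and Washington \cite{FW}, for the split prime tower of an imaginary quadratic field by Gillard \cite{Gil} and Schneps \cite{Sch}, and in the anticyclotomic direction of a CM field by Hida \cite{Hida} and Hsieh \cite{Hsi}. For modular forms it is the subject of a conjecture of Greenberg \cite[Conjecture 1.11]{Gre}. We study it for cusp forms over an imaginary quadratic field, a class which contains the automorphic inductions of Hecke characters of biquadratic CM fields. The contents are as follows.

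\begin{enumerate}
\item[1.] We determine the module generated by the values of the $p$-adic $L$-function at an arbitrary ordinary prime (Theorem A). The answer is the same at Eisenstein primes as at the others.
\item[2.] We deduce that $\mu=0$, at every level, when the ray class tower of $\pp$ has torsion-free Galois group (Theorem B).
\item[3.] For the odd split primes arising in this way over fields of class number one, we prove that $\mu=0$ on every branch of the two-variable $p$-adic $L$-function (Theorem C).
\end{enumerate}

These results fall short of the questions which motivate them. We prove no case of the Rubin--Stark conjecture, nothing about the cyclotomic line, and nothing about Selmer groups. Theorem A holds at all ordinary primes, but Theorem C and the sharp form of Theorem B apply only to special primes. Remark~\ref{rem:obstacle} explains where the argument stops.

The idea of bounding $\mu$ by showing that special modular symbols generate homology goes back to Stevens \cite{Ste85}, and was developed for cyclotomic towers by Kim and Sun \cite{KS}. The closest published result is due to Kwon \cite{Kwo}. For certain Bianchi forms, he shows that some isotypic component has $\mu=0$ for a positive proportion of the ordinary primes. Over $\QQ$, Geng and Zhai \cite{GZ} recently proved Greenberg's conjecture for a fixed elliptic curve and all large $p$ by analytic methods; see also \cite{New}. Here the prime is fixed and the form is arbitrary. The normalization by periods on $\Gamma_1(\nn)$ is that of Stevens \cite{Ste89}. As in the usual proof of Ihara's lemma, our main input is the congruence subgroup property of an $S$-arithmetic group, which we use together with a theorem of Vaserstein \cite{Vas}.

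We now state the results. Let $k$ be an imaginary quadratic field, $\pp$ a prime of $k$ above $p$, and $\nn$ a nonzero ideal divisible by $\pp$. Put $\GG=\Gal(k(\pp^\infty)/k)$. Let $\ooo$ be the ring of integers of a finite extension of $\QQ_p$, with uniformizer $\varpi$, and let $A$ be a finitely generated $\ooo$-module. An \emph{ordinary eigensymbol} of level $\nn$ is an $A$-valued modular symbol of level $K_1(\nn)$ which has a central character and on which $U_\pp$ acts by a unit (Definition~\ref{def:ord}). Such a symbol $\Phi$ determines an $A$-valued measure on $\GG$. We write $\Cont(\Phi)\subset A$ for the submodule generated by the values of this measure, and $\Per(\Phi)\subset A$ for the submodule generated by the values of $\Phi$ on closed paths (Definition~\ref{def:per}).

\begin{thma}
For every ordinary eigensymbol $\Phi$ of level $\nn$ we have
\[
\Cont(\Phi)=\Per(\Phi).
\]
\end{thma}

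There is no restriction on $k$, $\pp$ or $\nn$, and $A$ may be torsion.

Let $f$ be a cuspidal Bianchi newform of weight two over $k$, or a stabilization of one, of level $\nn$ and with $U_\pp$-eigenvalue in $\ooo^\times$. Scale its modular symbol $\Phi_f$ so that $\Per(\Phi_f)=\ooo$, and let $\LL_\pp(f)$ be the associated measure. By Theorem A it lies in $\ooo[[\GG]]$. Write $\GG\cong\ZZ_p^d\times\Delta$ with $\Delta$ finite, and enlarge $\ooo$ so that it contains the values of the characters of $\Delta$. Each such character gives a \emph{branch} of $\LL_\pp(f)$ in $\ooo[[\ZZ_p^d]]$. We say that a power series has $\mu=0$ if it is not divisible by $\varpi$.

\begin{thmb}
If $p\nmid\#\Delta$, some branch of $\LL_\pp(f)$ has $\mu=0$. In particular, if $\GG$ is torsion-free then $\LL_\pp(f)$ has $\mu=0$ for every $f$ as above. The group $\GG$ is torsion-free for every $\pp$ above $p$ in the following cases:
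\[
\begin{array}{c|ccccc}
k&\QQ(i)&\QQ(\sqrt{-3})&\QQ(\sqrt{-2})&\QQ(\sqrt{-7})&\QQ(\sqrt{-11})\\ \hline
p&2,\ 5&2,\ 3,\ 7&2,\ 3&2&3
\end{array}
\]
\end{thmb}

When $p=\pp\ppb$ splits and $f$ is ordinary at both primes, there is also a two-variable $p$-adic $L$-function $\LL_p(f)$, which is a measure on $\Gal(k(p^\infty)/k)$.

\begin{thmc}
Let $(k,p)$ be one of $(\QQ(i),5)$, $(\QQ(\sqrt{-3}),7)$, $(\QQ(\sqrt{-2}),3)$ and $(\QQ(\sqrt{-11}),3)$. Suppose that $p\mid\nn$ and that $U_\pp$ and $U_{\ppb}$ both act on $f$ by units. Then $\LL_p(f)$ is $\ooo$-valued and each of its $p-1$ branches has $\mu=0$. The same holds for the restriction of each branch to the $\ZZ_p$-extension unramified outside $\pp$.
\end{thmc}

\subsection{Notation and Hypotheses}

Let $\oo$ be the ring of integers of $k$, let $\Af$ be its ring of finite ad\`eles, and let $\Af^\pp$ be the ring of finite ad\`eles away from $\pp$. Put $W^\pp=\prod_{v\ne\pp}\oo_v^\times$. Class field theory identifies $\GG$ with $\Af^\times/k^\times W^\pp$. Fix a uniformizer $\pi$ of $k_\pp$, and let $r\geq1$ be the exponent of $\pp$ in $\nn$. We regard $\GL_2(k_\pp)$ as a subgroup of $\GL_2(\Af)$, and we write $1+\pp^n$ for $1+\pi^n\oo_\pp$. Set
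\[
u^+(b)=\mat1b01,\qquad u^-(c)=\mat10c1,\qquad t(x)=\mat x001,
\]
and let $U^{\pm}$ be the corresponding unipotent groups. The group $K_1(\nn)$ consists of the $\mat abcd\in\GL_2(\widehat\oo)$ with $c\equiv0$ and $d\equiv1$ modulo $\nn$. Its component at $\pp$ is denoted by $K_\pp$. A \emph{congruence subgroup} is the intersection of $\SL_2(k)$ with a compact open subgroup of $\SL_2(\Af)$.

Let $\mathcal D$ be the group of divisors of degree zero on $\PP^1(k)$, and put $\{x,y\}=[x]-[y]$.

Besides strong approximation for $\SL_2$ and for the additive group, we use one external result.

\begin{thm}[Vaserstein, Serre]\label{thm:vas}
Let $R$ be the ring of elements of $k$ which are integral away from $\pp$, and let $I$ be a nonzero ideal of $R$. The group generated by $u^+(I)$ and $u^-(I)$ contains the kernel of $\SL_2(R)\to\SL_2(R/J)$ for some nonzero ideal $J$.
\end{thm}

Indeed, $R^\times$ is infinite, so this group has finite index in $\SL_2(R)$ by \cite{Vas} (see \cite{Lie} for a correction to the proof). Since a finite prime has been inverted, every subgroup of finite index contains such a kernel, by \cite{Ser}.

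\section{Modular symbols and measures}

\subsection{Periods}

\begin{define}
A \emph{modular symbol} with values in $A$ is a function $\Phi:\GL_2(\Af)\times\mathcal D\to A$ with the following properties:
\begin{itemize}
\item it is additive in the second variable;
\item $\Phi(\gamma g,\gamma D)=\Phi(g,D)$ for all $\gamma\in\GL_2(k)$;
\item it is right invariant in $g$ under some compact open subgroup $K$, called a \emph{level} of $\Phi$.
\end{itemize}
The group $\GL_2(\Af)$ acts on modular symbols by $(h\Phi)(g,D)=\Phi(gh,D)$.
\end{define}

Let $\Phi$ have level $K$ and put $\Gamma_g=\SL_2(k)\cap gKg^{-1}$. For $\gamma\in\Gamma_g$, set
\[
P_g(\gamma)=\Phi(g,\{\gamma x,x\}),\qquad x\in\PP^1(k).
\]
As $\Phi(g,\cdot)$ is $\Gamma_g$-invariant, this does not depend on $x$, and $P_g$ is a homomorphism. It vanishes on unipotent elements, because each of them fixes a cusp.

\begin{define}\label{def:per}
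If $\Phi$ has level $K=K_1(\nn)$, we let $\Per(\Phi)$ be the $\ooo$-module generated by the images of all the $P_g$. A symbol of arbitrary level is \emph{degenerate} if each $P_g$ vanishes on some congruence subgroup.
\end{define}

The degenerate symbols form a submodule stable under $\GL_2(\Af)$. Strong approximation gives
\begin{equation}\label{eq:sa}
\GL_2(\Af)=\SL_2(k)\,t(\Af^\times)\,K
\end{equation}
for every $K$. Hence, in both parts of the definition, it suffices to consider $g=t(x)$.

\begin{lemma}\label{lem:deg}
If $\Phi$ has level $K_1(\nn)$ and is degenerate, then $\Per(\Phi)=0$.
\end{lemma}

\begin{proof}
Let $g=t(x)$ and $C=\SL_2(\Af)\cap gK_1(\nn)g^{-1}$. The group $\Gamma_g$ is dense in $C$, and $P_g$ is trivial on a congruence subgroup. So $P_g$ extends to a locally constant homomorphism on $C$. The extension kills $U^\pm(\Af)\cap C$, in which $U^\pm(k)\cap C$ is dense. It is therefore enough to show that these two subgroups generate $C$ topologically.

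After conjugating by $g$, this is the assertion that the local factor of $\SL_2(\Af)\cap K_1(\nn)$ at each $v$ is generated by $u^+(\oo_v)$ and $u^-(\nn\oo_v)$. For $v\nmid\nn$ this is standard. For $v\mid\nn$, an element of the local factor has $a\equiv1$ modulo $\nn$, and
\[
\mat abcd=u^-(c/a)\mat a00{1/a}u^+(b/a).
\]
Applying the same identity to $u^+(1)u^-(a-1)$, whose upper left entry is $a$, shows that the diagonal factor lies in the group generated.
\end{proof}

\subsection{The measure attached to an ordinary symbol}

On symbols invariant under $K_\pp$ we have the operator
\[
U_\pp\Phi=\sum_{b\in\oo_\pp/\pp}\mat\pi b01\Phi .
\]

\begin{define}\label{def:ord}
A modular symbol $\Phi$ is \emph{ordinary} if it is invariant under $K_\pp$, if $U_\pp\Phi=\alpha\Phi$ for some $\alpha\in\ooo^\times$, and if the centre $\Af^\times$ acts on $\Phi$ through a character with values in $\ooo^\times$. It is an \emph{ordinary eigensymbol of level $\nn$} if it is moreover invariant under $K_1(\nn)$.
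\end{define}

For $x\in\Af^\times$ and $n\ge1$ put
\[
g_n(x)=t(x)\mat{\pi^n}101,\qquad m_n(x)=\alpha^{-n}\,\Phi(g_n(x),\{0,\infty\}).
\]
For $u\in\oo_\pp^\times$ we have
\begin{equation}\label{eq:coset}
g_n(xu)K_\pp=t(x)\mat{\pi^n}u01K_\pp ,
\end{equation}
and the right side depends only on $u$ modulo $\pp^n$. The equation $U_\pp\Phi=\alpha\Phi$ then gives
\begin{equation}\label{eq:dist}
m_n(x)=\sum_{u\in(1+\pp^n)/(1+\pp^{N})}m_N(xu)\qquad(N\geq n\geq1).
\end{equation}
Since $t(k^\times)$ fixes $\{0,\infty\}$, the function $m_n$ is invariant under $k^\times$. If $\Phi$ has level $K_1(\nn)$, it is also invariant under $W^\pp$. For $n$ large, $1+\pp^n$ contains no nontrivial root of unity of $k$, so it embeds in $\GG$. There is thus a unique measure on $\GG$ taking the value $m_n(x)$ on $x(1+\pp^n)$ for all large $n$.

By \eqref{eq:dist}, for any fixed $n_0\geq1$ the module $\Cont(\Phi)$ is generated by the $m_n(x)$ with $x\in\Af^\times$ and $n\ge n_0$.

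\section{The content of the measure}

\subsection{Integrality}

\begin{prop}\label{prop:int}
Let $\Phi$ be an ordinary eigensymbol of level $\nn$. For all $x\in\Af^\times$, $n\geq r$ and $h\in\GL_2(\Af^\pp)$ we have
\[
\Phi(g_n(x)h,\{0,\infty\})\in\Per(\Phi).
\]
\end{prop}

\begin{proof}
Let $N\geq n$ and $u\in1+\pp^n$, and put $s=u^{-1}-1$. Direct computation gives
\[
u^+(u-1)\mat{\pi^N}101=\mat{\pi^N}u01,\qquad
u^-(s)\mat{\pi^N}101=\mat{\pi^N}u01\mat u0{s\pi^N}{u^{-1}}.
\]
The last matrix lies in $K_\pp$, because $n\ge r$.

Write $K=K_1(\nn)$, $g=g_N(x)h$ and $g'=g_N(xu)h$. By \eqref{eq:coset} and these identities, $g'K$ is the translate of $gK$ by an element of $U^+(k_\pp)$, and also by an element of $U^-(k_\pp)$. The stabilizer of $gK$ is open and $k$ is dense in $\Af$. So there are $\gamma^\pm\in U^\pm(k)$ with $\gamma^+gK=g'K=\gamma^-gK$.

The element $\delta=(\gamma^+)^{-1}\gamma^-$ lies in $\Gamma_g$. As $\gamma^+$ fixes $\infty$ and $\gamma^-$ fixes $0$,
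\[
\Phi(g',\{0,\infty\})=\Phi(g,\{\delta0,\infty\})=\Phi(g,\{0,\infty\})+P_g(\delta).
\]
Now apply \eqref{eq:dist} to the ordinary symbol $h\Phi$. All the terms on its right side are congruent modulo $\Per(\Phi)$, and their number is divisible by $p^{N-n}$. Hence
\[
\Phi(g_n(x)h,\{0,\infty\})\in\Per(\Phi)+p^{N-n}A .
\]
This holds for all $N$, and $A/\Per(\Phi)$ is a finitely generated $\ooo$-module. The proposition follows.
\end{proof}

\subsection{Symbols whose measure vanishes}

In this subsection the level away from $\pp$ is arbitrary.

\begin{thm}\label{thm:key}
Let $\Psi$ be an ordinary modular symbol such that
\begin{equation}\label{eq:hyp}
\Psi(g_n(x),\{0,\infty\})=0\qquad\text{for all }x\in\Af^\times\text{ and }n\ge1.
\end{equation}
Then $\Psi$ is degenerate.
\end{thm}

We will see that under \eqref{eq:hyp} the symbol of the path $\{0,\infty\}$ is concentrated at the two ends of the path. This forces a certain cocycle to be a coboundary on the group generated by unipotent matrices.

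Let $K^\pp K_\pp$ be a level of $\Psi$. Fix $y\in(\Af^\pp)^\times$, and put
\[
\tau=t(y),\qquad \Gamma=\{\gamma\in\SL_2(k):\text{the image of $\gamma$ in $\GL_2(\Af^\pp)$ lies in }\tau K^\pp\tau^{-1}\}.
\]
Let $Y=\GL_2(k_\pp)/K_\pp$. The group $\GL_2(k_\pp)$, and hence $\Gamma$, acts on functions $w:Y\to A$ by $(\gamma w)(g)=w(\gamma^{-1}g)$. For $D\in\mathcal D$ define $w_D(g)=\Psi(\tau g,D)$. Then
\[
w_{\gamma D}=\gamma w_D\qquad(\gamma\in\Gamma).
\]
Put $M=w_{\{0,\infty\}}$.

The group $K_\pp$ preserves $\oo_\pp\subset\PP^1(k_\pp)$, so each $g\in Y$ determines a disc $B(g)=g\oo_\pp$. We call the cosets $g\mat\pi b01K_\pp$, for $b\in\oo_\pp/\pp$, the \emph{children} of $g$. The set of children depends only on the coset $g$, and their discs partition $B(g)$. Ordinarity says that
\begin{equation}\label{eq:children}
\alpha M(g)=\sum_{g'\text{ a child of }g}M(g').
\end{equation}

\begin{lemma}\label{lem:support}
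If $B(g)$ contains neither $0$ nor $\infty$, then $M(g)=0$.
\end{lemma}

\begin{proof}
Let $\mat abcd$ represent $g$. The condition $\infty\notin B(g)$ means that $|c|<|d|$. By \eqref{eq:children} we may replace $g$ by its descendants of the $r$-th generation, and so assume that $c/d\in\pp^r$. Multiplying on the right by $u^-(-c/d)\in K_\pp$, we may then take the representative to be $z\mat{a'}{b'}01$ with $z\in k_\pp^\times$.

Now $B(g)=b'+a'\oo_\pp$. As this disc omits $0$, the valuation $n$ of $a'/b'$ is positive. Thus $\tau gK_\pp=z\,g_n(yb')K_\pp$. The lemma follows from \eqref{eq:hyp}, since the centre acts on $\Psi$ by scalars.
\end{proof}

\begin{lemma}\label{lem:atoms}
We can write $M=M_0+M_\infty$, where $M_0$ is fixed by $U^-(k_\pp)$ and $M_\infty$ is fixed by $U^+(k_\pp)$.
\end{lemma}

\begin{proof}
Let $s\in\{0,\infty\}$. If $s\notin B(g)$, put $M_s(g)=0$. Otherwise there is a unique sequence $g=g^{(0)},g^{(1)},\dots$ in which each term is a child of the preceding one and every disc contains $s$. These discs shrink to $s$, so for large $j$ they omit the other element of $\{0,\infty\}$. By \eqref{eq:children} and Lemma~\ref{lem:support}, the sequence $\alpha^{-j}M(g^{(j)})$ is eventually constant. Let $M_s(g)$ be its final value.

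Iterate \eqref{eq:children} until no disc contains both $0$ and $\infty$, and discard the terms which vanish by Lemma~\ref{lem:support}. This gives $M=M_0+M_\infty$.

Let $u\in\SL_2(k_\pp)$ be unipotent and fix $s$. Then $s\in B(ug)$ if and only if $s\in B(g)$, and in that case the sequence attached to $ug$ is $(ug^{(j)})_j$. So it suffices to prove that $ug^{(j)}=g^{(j)}$ for large $j$.

Multiplying on the right by an element of $u^+(\oo_\pp)$, choose a representative $\tilde g$ of $g$ with $\tilde g(0)=s$. Then $g^{(j)}=\tilde g\,t(\pi^j)K_\pp$. The matrix $\tilde g^{-1}u\tilde g$ is unipotent and fixes $0$, so it equals $u^-(c)$ for some $c\in k_\pp$. Finally,
\[
t(\pi^j)^{-1}u^-(c)\,t(\pi^j)=u^-(c\pi^j),
\]
which lies in $K_\pp$ for large $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
The function $\xi(\gamma)=w_{\{\gamma\infty,\infty\}}$ on $\Gamma$ satisfies $\xi(\gamma\gamma')=\xi(\gamma)+\gamma\xi(\gamma')$. Therefore
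\[
\mathcal E=\{\gamma\in\Gamma:\xi(\gamma)=(1-\gamma)M_\infty\}
\]
is the zero set of a cocycle, and so is a subgroup.

If $\gamma\in\Gamma\cap U^+(k)$, both sides of the defining equation vanish. If $\gamma\in\Gamma\cap U^-(k)$, then $\{\gamma\infty,\infty\}=\{0,\infty\}-\gamma\{0,\infty\}$, and Lemma~\ref{lem:atoms} gives
\[
\xi(\gamma)=(1-\gamma)M=(1-\gamma)M_\infty .
\]
Thus $\mathcal E$ contains $u^+(I)$ and $u^-(I)$ for some nonzero ideal $I$ of $R$. By Theorem~\ref{thm:vas}, it contains the kernel $\Gamma(J)$ of $\SL_2(R)\to\SL_2(R/J)$ for some $J\neq0$.

Let $g\in Y$. The stabilizer of $g$ in $\Gamma(J)$ is a congruence subgroup. For $\gamma$ in this stabilizer,
\[
P_{\tau g}(\gamma)=\xi(\gamma)(g)=M_\infty(g)-M_\infty(\gamma^{-1}g)=0 .
\]
As $y$ and $g$ vary, the elements $\tau g$ include all of $t(\Af^\times)$. By \eqref{eq:sa}, $\Psi$ is degenerate.
\end{proof}

\subsection{Proof of Theorem A}

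Proposition~\ref{prop:int}, with $h=1$, shows that $\Cont(\Phi)\subset\Per(\Phi)$.

For the other inclusion, let $\bar\Phi$ be the image of $\Phi$ with values in $A/\Cont(\Phi)$. It is ordinary and satisfies \eqref{eq:hyp}, so it is degenerate by Theorem~\ref{thm:key}. Lemma~\ref{lem:deg} gives $\Per(\bar\Phi)=0$, that is, $\Per(\Phi)\subset\Cont(\Phi)$. \qed

\section{Applications to $p$-adic $L$-functions}

\subsection{The tower ramified at one prime}

We recall the standard facts about the symbol of a cusp form $f$ as in the introduction; see \cite{Wil} and \cite{Kwo}. Integrating the differential form of $f$ along geodesics between cusps defines a complex valued modular symbol of level $K_1(\nn)$, with the same Hecke eigenvalues as $f$ and with a central character. After division by a complex period $\Omega$, its values lie in a finitely generated subgroup of a number field. We embed this field in the fraction field of $\ooo$, and obtain an ordinary eigensymbol $\Phi_f$ with values in a fractional ideal $A$.

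The cohomology class of $f$ is nonzero, so $\Per(\Phi_f)\neq0$. We may therefore rescale so that $\Per(\Phi_f)=\ooo$. The measure of $\Phi_f$ is the usual $p$-adic $L$-function $\LL_\pp(f)$. Its integral against a character of conductor $\pp^n$, with $n\geq1$, is the product of $\alpha^{-n}$, a Gauss sum, and the corresponding twisted $L$-value of $f$ at $s=1$ divided by the period. The proofs do not use this formula.

\begin{proof}[Proof of Theorem B]
By Theorem A, $\LL_\pp(f)$ lies in $\ooo[[\GG]]$ and is not divisible by $\varpi$. If $p\nmid\#\Delta$, the branches identify $\ooo[[\GG]]$ with a product of copies of $\ooo[[\ZZ_p^d]]$. So one of them is not divisible by $\varpi$.

The fields in the table have class number one, so for them $\GG=\oo_\pp^\times/\oo^\times$. This group is torsion-free exactly when every root of unity of $k_\pp$ lies in $k$. The relevant local fields are the following.
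\begin{itemize}
\item $\QQ_2(i)$ and $\QQ_5$ contain four roots of unity, as does $\QQ(i)$.
\item $\QQ_2(\sqrt{-3})$, $\QQ_3(\sqrt{-3})$ and $\QQ_7$ contain six, as does $\QQ(\sqrt{-3})$.
\item $\QQ_2(\sqrt{-2})$, $\QQ_2$ and $\QQ_3$ contain two, as do the remaining three fields. \qedhere
\end{itemize}
\end{proof}

\begin{cor}\label{cor:val}
Suppose that $\GG\cong\ZZ_p$. There is an integer $\lambda\geq0$ such that, for all large $m$ and every character $\chi$ of $\GG$ of order $p^m$,
\[
\mathrm{ord}_p\int_\GG\chi\,d\LL_\pp(f)=\frac{\lambda}{p^{m-1}(p-1)} .
\]
\end{cor}

\begin{proof}
By Theorem B and Weierstrass preparation, $\LL_\pp(f)$ is a unit times a distinguished polynomial. Let $\lambda$ be the degree of this polynomial.
\end{proof}

\subsection{Two variables}

Let $(k,p)$ and $f$ be as in Theorem C, and write $\Phi=\Phi_f$. Let $\pi'$ be a uniformizer at $\ppb$ and let $\alpha'$ be the eigenvalue of $U_{\ppb}$. Since $\oo_\pp^\times=\oo^\times\times(1+\pp)$, we have
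\begin{gather}
\Af^\times=k^\times\,(1+\pp)\,W^\pp,\label{eq:ideles}\\
\Gal(k(p^\infty)/k)=(\oo_\pp^\times\times\oo_{\ppb}^\times)/\oo^\times\cong(1+\pp)\times\oo_{\ppb}^\times.\notag
\end{gather}
The torsion subgroup of the Galois group is the group $H$ of $(p-1)$-st roots of unity in $\oo_{\ppb}$. For $u\in1+\pp$, $b\in\oo_{\ppb}^\times$ and $n,n'\geq1$, the measure $\LL_p(f)$ takes on $u(1+\pp^n)\times b(1+\ppb^{n'})$ the value
\[
\alpha^{-n}(\alpha')^{-n'}\,\Phi\Big(g_n(u)\mat{(\pi')^{n'}}b01,\{0,\infty\}\Big),
\]
the last matrix being placed at $\ppb$.

\begin{proof}[Proof of Theorem C]
By Proposition~\ref{prop:int}, the measure $\LL_p(f)$ is $\ooo$-valued. Let $\eta$ be a character of $H$, and define
\[
\Psi=\sum_{\delta\in H}\eta(\delta)\mat{\pi'}\delta01\Phi .
\]
This is an ordinary modular symbol. The image of the $\eta$-branch in $\ooo[[1+\pp]]$ is the measure whose value on $u(1+\pp^n)$ is
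\[
\alpha^{-n}(\alpha')^{-1}\Psi(g_n(u),\{0,\infty\}).
\]
It suffices to show that this image is not divisible by $\varpi$. Suppose that it is, and let $\bar\Phi$ and $\bar\Psi$ be the images of $\Phi$ and $\Psi$ with values in $A/\varpi\ooo$.

The group $t(W^\pp)$ acts on $\Psi$ by scalars. It acts through $\eta^{-1}$ at $\ppb$, where $\eta$ is viewed as a character of $(\oo/\ppb)^\times$, and trivially elsewhere. By \eqref{eq:ideles}, $\bar\Psi$ therefore satisfies \eqref{eq:hyp}. It is degenerate by Theorem~\ref{thm:key}.

Let $V$ be the module of $A/\varpi\ooo$-valued symbols modulo the degenerate ones, and let $v\in V$ be the class of $\bar\Phi$. We have $\Per(\bar\Phi)=\ooo/\varpi\ooo$. Hence $\varpi v=0$, and $v\ne0$ by Lemma~\ref{lem:deg}.

The vector $v'=t(\pi')v$ is fixed by $u^+(\pi'\oo_{\ppb})$. So its translates by $u^+(\oo_{\ppb})$ span a module over $\FF[Q]$, where $\FF=\ooo/\varpi\ooo$ and $Q=\oo_{\ppb}/\ppb$ is cyclic of order $p$. In this module,
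\[
\Big(\sum_{\delta\in H}\eta(\delta)[\delta]\Big)v'=0,\qquad
\Big(\sum_{b\in Q}[b]\Big)v'=\alpha'v\neq0 .
\]
The first equation expresses the degeneracy of $\bar\Psi$, and the second is the eigenvalue equation for $U_{\ppb}$. The elements of $H$ are distinct in $Q$, so the first equation shows that $v'$ has a nonzero annihilator. But $\FF[Q]\cong\FF[X]/(X^p)$, and every nonzero ideal of this ring contains $X^{p-1}=\sum_{b\in Q}[b]$. This contradicts the second equation.
\end{proof}

\subsection{Elliptic curves and Hecke characters}

Every elliptic curve over $\QQ(i)$ or $\QQ(\sqrt{-3})$ is modular, by Caraiani and Newton \cite{CN}. The corresponding form is cuspidal unless the curve has complex multiplication by the base field. Theorems B and C therefore give the following.

\begin{cor}
Let $(k,p)$ be $(\QQ(i),5)$ or $(\QQ(\sqrt{-3}),7)$, and let $E/k$ be an elliptic curve without complex multiplication by $k$. Normalize its $p$-adic $L$-functions by the periods on $\Gamma_1(\nn)$ of the ordinary stabilization, as above.
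\begin{itemize}
\item[(i)] If $E$ has good ordinary or multiplicative reduction at a prime $\pp$ above $p$, then its $p$-adic $L$-function along $k(\pp^\infty)/k$ has $\mu=0$.
\item[(ii)] If this holds at both primes above $p$, then every branch of its two-variable $p$-adic $L$-function has $\mu=0$.
\end{itemize}
The curve may have any rank, and it may admit a rational $p$-isogeny.
\end{cor}

\begin{rem}
Let $F=kk'$ be a biquadratic CM field, with $k'$ imaginary quadratic and $p$ split in $k'$. Let $\psi$ be a Hecke character of $F$, unramified above $p$, whose infinity type is a CM type induced from $k'$. The automorphic induction of $\psi$ to $k$ is an ordinary cusp form of weight two. For this form, our theorems concern the Hecke $L$-values $L(\psi\cdot(\chi\circ\mathrm N_{F/k}),1)$. When $p$ splits in $k$, the characters $\chi\circ\mathrm N_{F/k}$ of $\pp$-power conductor vary in a direction which is not anticyclotomic. Katz's $p$-adic $L$-function interpolates the same values, divided by a CM period. We have not compared that period with ours, so we make no claim about the $\mu$-invariant in Katz's normalization.
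\end{rem}

\begin{rem}\label{rem:obstacle}
If $\Delta$ is nontrivial, the vanishing of one branch modulo $\varpi$ is only a linear relation among the translates of $M$ by elements of $t(\Af^\times)$ representing $\Delta$. In place of Lemma~\ref{lem:support} one would need these translates to be linearly independent. This is the analogue for modular symbols of the independence statements behind \cite{FW}, \cite{Gil}, \cite{Sch} and \cite{Hida}, and we have not been able to prove it. In the table of Theorem B the difficulty is absent, because the Teichm\"uller representatives are global units.
\end{rem}

\end{document}
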